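\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hp}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}

\begin{center}
{\bf The averaging of lattice Hamiltonian structures\\
over arbitrary families of invariant states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

The aim of this paper is to extend the averaging of lattice Poisson
brackets, constructed by Maltsev [1] for $m$-phase solutions on the
model of the Dubrovin--Novikov procedure [2], to arbitrary families of
invariant states of a classical or quantum chain. We find the exact
obstruction to the Jacobi identity (Theorem 1). For $m$-phase solutions
it vanishes under a single condition on the number of annihilators
(Theorem 2). For Gibbs states it vanishes once all conserved charges
are included (Theorem 3). For the Ablowitz--Ladik lattice the local
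integrals suffice, and the procedure gives a Poisson bracket for its
generalized hydrodynamics (Theorem 4).

Let ${\cal A}$ be the real space of local observables of a chain with
sites $n\in\mathbb Z$. These are functions of finitely many fields
$\varphi_n$, or Hermitian operators acting on finitely many spins. Let
$T$ be the shift and $F_n=T^nF$. The bracket $\{F,G\}$ is a translation
invariant Poisson bracket of finite range, or $-i[F,G]$ in the quantum
case. Thus $\{F,G_n\}=0$ for large $|n|$, and $TF=F$ only for constants.
Given integrals $I^\nu=\sum_nP^\nu_n$, put
$$L_\mu F=\sum_n\{F,P^\mu_n\},\qquad K_\mu F=\sum_n n\{F,P^\mu_n\}.$$
We assume that the integrals commute, that is,
\begin{equation}\label{cur}
L_\mu P^\nu=(T-1)Q^{\nu\mu},\qquad Q^{\nu\mu}\in{\cal A}.
\end{equation}
The $L_\mu$ are then commuting derivations of the bracket.

An {\it invariant state} is a linear functional on ${\cal A}$ with
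$\av{1}=1$, $\av{TF}=\av{F}$ and $\av{L_\mu F}=0$. Consider a smooth
connected family of such states on which $U^\nu=\av{P^\nu}$,
$\nu=1,\dots,N$, are coordinates. Put $\gamma^{\nu\mu}=\av{Q^{\nu\mu}}$
and $A^{\nu\mu}=\av{K_\mu P^\nu}$. The averaged bracket is
\begin{equation}\label{br}
\{U^\nu(X),U^\mu(Y)\}=A^{\nu\mu}(X)\,\delta'(X-Y)
+(\gamma^{\nu\mu})'(X)\,\delta(X-Y).
\end{equation}
Primes denote $X$-derivatives, and repeated Greek indices are summed.
For $m$-phase solutions (\ref{br}) is the bracket of [1]. The functional
$\int U^\mu dX$ generates the Whitham system
$U^\nu_t=(\gamma^{\nu\mu})'$ of the flow $L_\mu$. For
$U[f]=\int f_\nu U^\nu dX$ with compactly supported $f$, we shall see
that a suitable choice of the additive constants in $Q^{\nu\mu}$ gives
\begin{equation}\label{br2}
\{U[f],U[g]\}=\int\av{Q(f,g)}\,dX,\qquad
Q(f,g)=Q^{\nu\mu}(f_\mu g'_\nu-g_\mu f'_\nu).
\end{equation}
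The Jacobi identity amounts to the vanishing of the cyclic sum
$$J(f,g,h)=\sum_{\rm cyc}\{\{U[f],U[g]\},U[h]\}.$$

Fix a point of the family. Define the matrices $V^\mu$ and the
{\it residual currents} $\hat Q^{\nu\mu}$ by
$$(V^\mu)^\nu_\sigma=\partial\gamma^{\nu\mu}/\partial U^\sigma,\qquad
\hat Q^{\nu\mu}=Q^{\nu\mu}-(V^\mu)^\nu_\sigma P^\sigma .$$
We regard a tangent vector $\tau$ as the functional
$F\mapsto\tau\av{F}$. A {\it lift} of $\tau$ is a linear functional
$\tau_1$ with $\tau_1(1)=0$ and $\tau_1(TF)=\tau_1(F)+\tau(F)$. Lifts
exist because $T-1$ is injective modulo constants. Put
$$\ell^\lambda(F)=\av{K_\lambda F},\qquad
c^\lambda(F)=\tau_1(L_\lambda F).$$
These are the responses of $F$ to a gradient of the Hamiltonian
$I^\lambda$ and to a gradient of the state.

\medskip
{\bf Theorem 1.} {\it For any family of invariant states, any lift, and
any even polynomial $\chi=\chi(L_1,\dots,L_N)$ with constant term $1$,
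\begin{align}
S^{\nu\lambda\mu}&:=\ell^\nu(\chi\hat Q^{\lambda\mu})
-\ell^\lambda(\chi\hat Q^{\nu\mu})
=(V^\mu A)^{\nu\lambda}-(V^\mu A)^{\lambda\nu},\label{S}\\
R^{\nu\mu\lambda}(\tau)&:=c^\mu(\chi\hat Q^{\nu\lambda})
-c^\lambda(\chi\hat Q^{\nu\mu})
=([V^\mu,V^\lambda]\,\tau U)^\nu.\label{R}
\end{align}
Moreover,
\begin{equation}\label{J}
J(f,g,h)=\int\sum_{\rm cyc}f_\mu g'_\nu
\left(S^{\nu\lambda\mu}h'_\lambda
+R^{\nu\mu\lambda}(\partial_X)h_\lambda\right)dX ,
\end{equation}
and (\ref{br}) is a Poisson bracket if and only if $S=0$ and $R=0$.}
\medskip

Since $\chi$ is arbitrary, the obstruction is unchanged when the residual
currents are filtered along the flows. In particular, (\ref{br}) is
Poisson whenever their responses tend to zero along some sequence of
such polynomials.

Consider first the $m$-phase solutions of a classical chain,
$$\varphi_n=\Phi(\theta+k(U)n,\,U),\qquad \theta\in\mathbb T^m ,$$
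on which each flow $L_\nu$ shifts $\theta$ with a constant velocity
$\omega^\nu(U)$. The state is the average over $\theta$. On
$C^\infty(\mathbb T^m)$ the bracket defines the skew-symmetric operator
$$(B\zeta)(\theta)=\sum_j\{\varphi_0,\varphi_j\}(\theta)\,
\zeta(\theta+kj).$$

{\bf Theorem 2.} {\it Let $k^1,\dots,k^m$ have independent
differentials, and let $\dim\ker B\le N-2m$ for a dense set of $U$.
Then:

1) The bracket (\ref{br}) is Poisson, and
$$\{k(X),U[h]\}=(h_\nu\omega^\nu)',\qquad
\{k^\alpha(X),k^\beta(Y)\}=0 .$$

2) If a local Hamiltonian $\sum_n(P_H)_n$ commutes with the $I^\nu$ and
its flow shifts the phases linearly, then $\int\av{P_H}dX$ generates its
Whitham system.

3) Any two sets of integrals with the above properties give the same
bracket.}
\medskip

Consider next the Gibbs states of $W=\beta_\nu I^\nu$. The set of
integrals may now be countable. Each $\beta$, each field $\beta(X)$ and
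each test function has finitely many non-zero components. Let $(F,G)$ be
the covariance or, in the quantum case, the Duhamel covariance
$\int_0^1\av{e^{sW}Fe^{-sW}G}ds-\av{F}\av{G}$. Put
$\hp{F,G}=\sum_n(F,G_n)$. By a {\it Gibbs family} we mean one with the
following standard properties.

\smallskip
(G1) The form $(F,G)$ is symmetric, non-negative and $T$-invariant, the
$L_\nu$ are skew-symmetric for it, and $\sum_n(1+|n|)\,|(F,G_n)|$ is
locally bounded in $\beta$.

(G2) $\av{F}$ is smooth in $\beta$, and
$\partial\av{F}/\partial\beta_\nu=-\hp{F,P^\nu}$.

(G3) The KMS relation $\av{\{F,G\}}=-\beta_\nu(F,L_\nu G)$ holds.
\smallskip

We call a chain {\it bounded} in two cases. In the first, it is a
quantum chain with finite-dimensional site spaces. In the second, its
fields range over a compact set, its observables and bracket are
polynomial, and its a priori product measure is preserved by the
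Hamiltonian vector fields of local observables. For bounded chains
(G1)--(G3) hold at every $\beta$, as limits of the finite-volume
identities. The facts used here are the following [3]--[5]. The Gibbs
state is unique and analytic in $\beta$. The operator $e^{sW}Fe^{-sW}$
is approximated superexponentially well by local ones. Uniformly in the
volume and locally uniformly in $\beta$,
\begin{equation}\label{clus}
|\av{FG}-\av{F}\av{G}|\le Ce^{-d/C}\|F\|_\infty\|G\|_\infty
\end{equation}
when the supports lie in intervals at distance $d$.

Let ${\cal H}$ be the Hilbert space obtained from ${\cal A}$ and
$\hp{\cdot,\cdot}$. We take the $P^\nu$ linearly independent in
${\cal H}$. They belong to the space of {\it all conserved charges}
$${\cal Q}=\Big(\sum_\lambda L_\lambda{\cal A}\Big)^\perp\subset{\cal H}.$$
The integrals are called {\it complete} if their span is dense in
${\cal Q}$. We shall show that for finite $N$ the Leibniz rule gives
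\begin{equation}\label{dbl}
\{\{U[f],U[g]\},U[h]\}=\int\hp{Q(f,g),\,E\,Q(\beta,h)}\,dX ,
\end{equation}
where $E$ is the orthogonal projection onto the span of the $P^\nu$.
For a countable set of integrals, the limit $N\to\infty$ gives
(\ref{dbl}) with the projection onto the closed span. This is the chain
rule in infinitely many variables $U^\nu$. Including all conserved
charges among the variables means taking $E=E_{\cal Q}$, the projection
onto ${\cal Q}$. In each case put
$$\Omega^{\nu\sigma,\mu\lambda}=
\hp{EQ^{\nu\mu},EQ^{\sigma\lambda}}-\hp{EQ^{\nu\lambda},EQ^{\sigma\mu}}.$$

{\bf Theorem 3.} {\it 1) For any Gibbs family the entropy is an
annihilator of (\ref{br}), and the cyclic sum of the integrands in
(\ref{dbl}) equals
\begin{equation}\label{JG}
\sum_{\rm cyc}f_\mu g'_\nu\,(h'_\sigma\beta_\lambda-h_\lambda\beta'_\sigma)
\,\Omega^{\nu\sigma,\mu\lambda}.
\end{equation}
For finite $N$ the bracket is Poisson if and only if the matrices
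$V^\mu$ commute.

2) For every bounded chain, classical or quantum, every set of commuting
local integrals and every $\beta$, we have $\Omega=0$ for
$E=E_{\cal Q}$. In particular, (\ref{br}) satisfies the Jacobi identity
whenever the integrals are complete.

3) For a bounded chain and finite $N$,
$\ \max\|E_{\cal Q}\hat Q^{\nu\mu}\|^2\ge
\frac12\max|\Omega^{\nu\sigma,\mu\lambda}|$, where $\Omega$ refers to
the span of $P^1,\dots,P^N$. So a failure of the Jacobi identity forces
the existence of further conserved charges.}
\medskip

For example, the Fermi--Pasta--Ulam chain with a confining polynomial
potential has product Gibbs states, with stretch, momentum and energy as
integrals. The first two generate zero flows. Hence only one $V^\mu$ is
non-zero, and by part 1 the averaged bracket is Poisson.

Our last result concerns an interacting chain with infinitely many
flows, and it needs no completeness assumption. The Ablowitz--Ladik
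lattice has fields $|\alpha_n|<1$ and the bracket
$\{\alpha_n,\bar\alpha_j\}=-i(1-|\alpha_n|^2)\delta_{nj}$. Its commuting
integrals [6] have the densities $P^e=-\log(1-|\alpha_0|^2)$ and $P^a$.
Here $a(x)$ is a real trigonometric polynomial with zero mean, and $P^a$
is the polynomial density of ${\rm Tr}\,a({\cal C})$, where ${\cal C}$
is the CMV Lax matrix with spectrum on the circle $e^{ix}$. We let
indices run over the linear span of $e$ and these polynomials, and put
$e_x=0$. The Gibbs states are taken relative to
$\prod d^2\alpha_n/(1-|\alpha_n|^2)$, with $\beta=v(x)+pe$, $p>0$.

Let $\Lambda$ be convolution with $\log|e^{ix}-1|$ on the circle, and
let $w(x)>0$ be the minimizer in
\begin{equation}\label{psi}
\psi(\beta)=\min\Big\{\int(vw-w\Lambda w+w\log w)\,dx:\ \int w\,dx=p\Big\}.
\end{equation}
Write $\partial_a$ for the derivative in $\beta$ in the direction $a$,
and put $u_a=\partial_a\log w$.

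\medskip
{\bf Theorem 4.} {\it The average of the Ablowitz--Ladik bracket over
these Gibbs states is
\begin{equation}\label{AL}
\{U[f],U[g]\}=\iint w\,(u_{g'}\,f_x-u_{f'}\,g_x)\,dx\,dX .
\end{equation}
It satisfies the Jacobi identity: $\Omega=0$ at every $\beta$ when $E$
projects onto the closed span of the local integrals. On the other hand,
the averaged bracket of the three-parameter Gibbs family with integrals
$e,\cos x,\sin x$ is not Poisson.}
\medskip

Let us compare these statements with earlier work. The right-hand sides
of (\ref{S}) and (\ref{R}) express the classical conditions of [2] in
the coordinates $U^\nu$. What Theorem 1 adds is their microscopic form.
In [1] the conclusions of Theorem 2 are obtained by Dirac restriction,
under regularity assumptions. The most complete published proofs [7],
[8], written for continuous systems, assume the same count of
annihilators. In the multi-phase case they also assume that certain
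linear systems with small denominators are solvable on a dense set of
parameters. Theorem 2 has no such assumption. The idea that $m$
commuting flows remove small denominators goes back to Nekhoroshev [9].

All these works concern quasi-periodic solutions. Averaging of
commutators over equilibrium states is common in physics [10], where it
has been noted that the Jacobi identity need not survive [11]. The space
${\cal H}$ and the symmetry (\ref{ons}) below are standard [12]. The
statement about entropy is a form of the Euler-scale KMS relation of
Doyon and Durnin [13]. The compatibility of the currents of different
flows, and averaging along these flows, are used by Doyon [14].
Bonnemain, Caudrelier and Doyon [15] proposed a Poisson bracket for
generalized hydrodynamics and checked its Jacobi identity directly.
Formula (\ref{AL}) is a lattice counterpart of their bracket, derived
here from the microscopic one. Our computation of the Ablowitz--Ladik
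currents follows Spohn's method for the basic flow [16].

We make no claim about convergence of the dynamics to the averaged
equations. Also, Theorem 3(2) is an identity for the double brackets
(\ref{dbl}). We do not construct a manifold of states with tangent space
${\cal Q}$.

\medskip
{\bf Proof of Theorem 1.} For any two densities, skew-symmetry gives
\begin{equation}\label{skew}
\sum_n\{\bar P,P_n\}+\sum_n\{P,\bar P_n\}=\sum_n(1-T^{-n})\{\bar P,P_n\}.
\end{equation}
Now $1-T^{-n}=(T-1)r_n(T)$ with $r_n(1)=n$. Therefore
\begin{equation}\label{QQ}
Q^{\nu\mu}+Q^{\mu\nu}\equiv K_\mu P^\nu
\quad\mbox{modulo constants and }(T-1){\cal A}.
\end{equation}
The matrix $A$ is symmetric, so the constants can be chosen to give
$A^{\nu\mu}=\gamma^{\nu\mu}+\gamma^{\mu\nu}$. Integration by parts then
gives (\ref{br2}).

We have $K_\lambda T=T(K_\lambda+L_\lambda)$ and $\tau(L_\lambda F)=0$.
Hence $\ell^\lambda$ and $c^\lambda$ vanish on $(T-1){\cal A}$. By
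(\ref{cur}), $\chi P^\sigma-P^\sigma\in(T-1){\cal A}$, so
\begin{equation}\label{onP}
\ell^\lambda(\chi P^\sigma)=A^{\sigma\lambda},\qquad
c^\lambda(\chi P^\sigma)=\tau(Q^{\sigma\lambda})=(V^\lambda\tau U)^\sigma .
\end{equation}

The observable $L_\lambda Q^{\nu\mu}-L_\mu Q^{\nu\lambda}$ is annihilated
by $T-1$. It is therefore constant, and it is zero because its average
is zero. Thus for {\it every} polynomial $\chi$
\begin{equation}\label{cid}
c^\lambda(\chi Q^{\nu\mu})=c^\mu(\chi Q^{\nu\lambda}).
\end{equation}

Next put $\pi(F,G)=\sum_nn^2\av{\{F,G_n\}}$. This form is
skew-symmetric, each $L_\mu$ is skew-symmetric with respect to it, and
$$\pi((T-1)F,P^\lambda)=\sum_n(2n+1)\av{\{F,P^\lambda_n\}}
=2\ell^\lambda(F).$$
For even $\chi$ this gives
\begin{equation}\label{lid}
2\ell^\lambda(\chi Q^{\nu\mu})=\pi(\chi L_\mu P^\nu,P^\lambda)
=\pi(\chi L_\mu P^\lambda,P^\nu)=2\ell^\nu(\chi Q^{\lambda\mu}).
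\end{equation}
Substituting the definition of $\hat Q$ and using
(\ref{onP})--(\ref{lid}), we obtain (\ref{S}) and (\ref{R}).

The flow of $U[h]$ is $U_t=Ah'+h_\lambda V^\lambda U'$. By (\ref{br2}),
$J$ is the alternating sum, over the permutations of $f,g,h$, of
$$\int f_\mu g'_\nu\left((V^\mu A)^{\nu\lambda}h'_\lambda
+(V^\mu V^\lambda U')^\nu h_\lambda\right)dX .$$
Antisymmetrizing the first term in $g,h$ and the second in $f,h$ gives
(\ref{J}). So $S=R=0$ is sufficient.

Conversely, let $J=0$. Take $U$ constant, and $f$ constant on the
supports of $g$ and $h$. Then
$\int S^{\nu\lambda\mu}f_\mu g'_\nu h'_\lambda\,dX=0$, so $S=0$. Now
take $f,h$ constant on the support of $g$. We find that
$R^{\nu\mu\lambda}(\partial_X)$ is constant in $X$ for every field
$U(X)$. A field with any given value and derivative at one point can be
chosen constant on some other interval, so $R=0$. $\square$

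\medskip
{\bf Proof of Theorem 2.} By continuity it suffices to work at a point
where $\dim\ker B\le N-2m$. Write $\xi\cdot\zeta$ for the $L^2$ pairing
on the torus, $\partial_\omega=\omega^\alpha\partial/\partial\theta^\alpha$,
and $dF(\theta)=\sum_n(\partial F/\partial\varphi_n)(\theta-kn)$ for the
variational derivative. Let ${\cal P}$ be the span of the $dP^\nu$, and
$\Theta$ the span of the $\partial\Phi/\partial\theta^\alpha$. We have
$B\,dP^\nu=\partial_{\omega^\nu}\Phi$.

If $\tau k=0$, then $\tau U^\nu=dP^\nu\cdot\tau\Phi$. Such $\tau$ form
a space of dimension $N-m$, and the $U^\nu$ are coordinates, so
$\dim{\cal P}\ge N-m$. On the other hand $B{\cal P}\subset\Theta$ and
$\dim\Theta\le m$. The bound on $\ker B$ now forces
\begin{equation}\label{dim}
\dim{\cal P}=N-m,\qquad \ker B\subset{\cal P},\qquad
B{\cal P}=\Theta,\qquad\dim\Theta=m .
\end{equation}
In particular the $\omega^\nu$ span $\mathbb R^m$, and ${\cal P}$ is
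dual to $\{\tau\Phi:\tau k=0\}$.

Let $y(n,\theta)$ be polynomial in $n$ and smooth in $\theta$. It defines
the derivation $YF=\sum_n(\partial F/\partial\varphi_n)\,y(n,\theta+kn)$
along the torus, and the functional $[y](F)=\av{YF}$. If $y$ does not
depend on $n$, then $[y](F)=dF\cdot y$. The derivation
$YL_\mu-\partial_{\omega^\mu}Y$ corresponds to
$$M_\mu y=D_\mu y-\partial_{\omega^\mu}y,$$
where $D_\mu$ is the linearization of the vector field $L_\mu$. It is a
finite sum of shifts with smooth coefficients. The $M_\mu$ commute with
each other and with $n\mapsto n+1$, and $[y](L_\mu F)=[M_\mu y](F)$.
Since $L_\mu$ preserves the bracket, on functions of $\theta$ we have
\begin{equation}\label{MB}
M_\mu B+BM_\mu^*=0 .
\end{equation}
In particular $M_\mu B$ is symmetric.

A tangent vector is $\tau=[y_\tau]$ with
$y_\tau=n\,\partial_{\tau k}\Phi+\tau\Phi$. Differentiating the equation
of the torus gives $M_\mu y_\tau=\partial_{\tau\omega^\mu}\Phi\in\Theta$.
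As a lift we take $[y_1]$, where
$y_1=\frac12n(n-1)\partial_{\tau k}\Phi+n\,\tau\Phi$. Then
$c^\lambda=[M_\lambda y_1]$. Since $y_1(n+1)-y_1(n)=y_\tau$, the function
$M_\lambda y_1-n\,\partial_{\tau\omega^\lambda}\Phi$ does not depend on
$n$.

Similarly $\ell^\lambda=[z^\lambda]$, where
$z^\lambda=n\,\partial_{\omega^\lambda}\Phi+K_\lambda\varphi_0$. The
Jacobi identity, (\ref{cur}) and summation by parts give
$$(K_\lambda L_\mu-L_\mu K_\lambda)F=\sum_n\{F,Q^{\lambda\mu}_n\}.$$
For $F=\varphi_n$ this reads $M_\mu z^\lambda=B\,dQ^{\lambda\mu}$.

By the independence of the $dk^\alpha$ and the duality noted after
(\ref{dim}), we can write
\begin{equation}\label{split}
z^\lambda=y_{\tau_\lambda}+\xi^\lambda,\qquad
M_\lambda y_1=y_{\tilde\tau_\lambda}+\eta^\lambda,\qquad
\tau_\lambda k=\omega^\lambda,\quad
\tilde\tau_\lambda k=\tau\omega^\lambda ,
\end{equation}
where $\xi^\lambda,\eta^\lambda$ are independent of $n$ and orthogonal
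to ${\cal P}$. Tangent vectors annihilate $\hat Q$, so
$$\ell^\lambda(\hat Q^{\nu\mu})=dQ^{\nu\mu}\cdot\xi^\lambda,\qquad
c^\lambda(\hat Q^{\nu\mu})=dQ^{\nu\mu}\cdot\eta^\lambda .$$
Moreover,
\begin{equation}\label{coc}
M_\mu\xi^\lambda-B\,dQ^{\lambda\mu}\in\Theta,\qquad
M_\mu\eta^\lambda-M_\lambda\eta^\mu\in\Theta .
\end{equation}

We claim that $\xi=\xi^\lambda$ lies in $B\,C^\infty$. Choose $m$ linear
combinations $\tilde M_\alpha$ of the $M_\mu$ whose frequency vectors
form the standard basis, and put $\Delta=\sum\tilde M_\alpha^2$. The
$D_\mu$ are bounded on all Sobolev spaces. So $\Delta$ and $\Delta^*$
differ from the Laplacian of $\mathbb T^m$ by operators of order one.
They have compact resolvents and satisfy elliptic regularity. Let $Z$ be
the Riesz projection of $\Delta$ at $0$. It has finite rank, and the
ranges of $Z$ and $Z^*$ consist of smooth functions. By (\ref{MB}),
$\Delta B=B\Delta^*$, and hence $ZB=BZ^*$.

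From (\ref{dim}), (\ref{MB}) and (\ref{coc}) we get $\Delta\xi=B\zeta_0$
with smooth $\zeta_0$. Therefore
$$(1-Z)\xi=B\,(\Delta^*)^{-1}(1-Z^*)\zeta_0 ,$$
with the inverse taken on ${\rm Im}\,(1-Z^*)$. Further, $B$ restricts to
a skew-symmetric map between the dual finite-dimensional spaces
${\rm Im}\,Z^*$ and ${\rm Im}\,Z$. The vector $Z\xi$ is orthogonal to
the kernel of this map, because $\xi\perp{\cal P}\supset\ker B$. So
$Z\xi$ lies in its image, which proves the claim.

Write $\xi^\nu=B\zeta^\nu$. By (\ref{dim}), (\ref{MB}) and (\ref{coc}),
$dQ^{\nu\mu}+M_\mu^*\zeta^\nu\in{\cal P}$. Hence
$$dQ^{\nu\mu}\cdot\xi^\lambda=-\zeta^\nu\cdot M_\mu B\zeta^\lambda$$
is symmetric in $\nu,\lambda$, and $S=0$. In the same way
$$R^{\nu\mu\lambda}=\zeta^\nu\cdot(M_\mu\eta^\lambda-M_\lambda\eta^\mu)
\in\zeta^\nu\cdot B{\cal P}=\xi^\nu\cdot{\cal P}=\{0\}.$$
By Theorem 1 the bracket is Poisson.

By (\ref{onP}) and (\ref{split}) with $\tau=\partial_X$, the flow of
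$U[h]$ is the tangent vector
$h'_\lambda\tau_\lambda+h_\lambda\tilde\tau_\lambda$. This gives
$\{k,U[h]\}=(h_\lambda\omega^\lambda)'$. The element
$(\partial k^\beta/\partial U^\lambda)\,dP^\lambda$ of ${\cal P}$
annihilates all $\tau\Phi$ with $\tau k=0$, so it is zero. Applying $B$
gives $(\partial k^\beta/\partial U^\lambda)\,\omega^\lambda=0$, and
hence $\{k^\alpha,k^\beta\}=0$.

Finally, let $\bar P$ be any density whose flow shifts the phases
linearly. Put $\bar U=\av{\bar P}$, and let $\bar\ell,\bar c$ be the
responses defined by $\bar P$ with the same lift. Since
$B\,d\bar P\in\Theta$, (\ref{dim}) gives $d\bar P\in{\cal P}$. So
$[\xi^\lambda]$ and $[\eta^\lambda]$ annihilate $\bar P$. Also
$\ell^\lambda(\bar P)=\bar\ell(P^\lambda)$, and applying $\tau_1$ to
(\ref{skew}) gives
$c^\lambda(\bar P)+\bar c(P^\lambda)=(\ell^\lambda(\bar P))'$. Therefore
\begin{align*}
\{\bar U[g],U[h]\}
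&=\int g\left(h'_\lambda\ell^\lambda(\bar P)
+h_\lambda c^\lambda(\bar P)\right)dX\\
&=-\int h_\lambda\left(g'\bar\ell(P^\lambda)+g\,\bar c(P^\lambda)\right)dX .
\end{align*}
For $\bar P=P_H$ and $g=1$, the term $\bar c(P^\lambda)$ is the
$X$-derivative of the averaged current of $P^\lambda$. This proves
part 2. If $\bar P$ belongs to a second set of integrals, the last
expression is $-\{U[h],\bar U[g]\}$ computed in the second bracket. Both
$U$ and $\bar U$ are coordinates, so the two brackets coincide.
$\square$

\medskip
{\bf Proof of Theorem 3.} By (G3), (\ref{cur}) and summation by parts,
the states are invariant and
$$\ell^\lambda(F)=\beta_\mu\hp{F,Q^{\lambda\mu}}.$$
For $\tau=\partial/\partial\beta_\sigma$, (G2) shows that
$\tau_1(F)=-\sum_nn(F,P^\sigma_n)$ is a lift. Then (G1) gives
$$c^\lambda(F)=\sum_nn(F,L_\lambda P^\sigma_n)=-\hp{F,Q^{\sigma\lambda}}.$$
So (\ref{onP}) and (\ref{cid}) become
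\begin{align}
\hp{P^\nu,Q^{\sigma\lambda}}&=\hp{Q^{\nu\lambda},P^\sigma},\label{ons}\\
\hp{\chi Q^{\nu\mu},Q^{\sigma\lambda}}&=
\hp{\chi Q^{\nu\lambda},Q^{\sigma\mu}},\label{drude}
\end{align}
for every polynomial $\chi$ in the $L$'s. The flow of $U[h]$ is therefore
$$U^\nu_t=A^{\nu\lambda}h'_\lambda+h_\lambda(\gamma^{\nu\lambda})'
=\hp{P^\nu,Q(\beta,h)}.$$
By (G2), the tangent vectors of a finite family are the functionals
$\hp{\,\cdot\,,Y}$ with $Y$ in the span of the $P^\nu$. Hence the flow
corresponds to $Y=EQ(\beta,h)$, and (\ref{br2}) gives (\ref{dbl}). The
limit $N\to\infty$ follows from strong convergence of the projections
and dominated convergence.

The differential of the entropy density is $\beta_\nu dU^\nu$, and
$Q(\beta,\beta)=0$. So the entropy is an annihilator. The cyclic sum of
the integrands in (\ref{dbl}) is the alternating sum of
$$f_\mu g'_\nu\,(h'_\sigma\beta_\lambda-h_\lambda\beta'_\sigma)\,
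\hp{EQ^{\nu\mu},EQ^{\sigma\lambda}} .$$
Antisymmetrizing the first term in $g,h$ and the second in $f,h$ gives
(\ref{JG}).

For finite $N$ we have $EQ^{\nu\mu}=(V^\mu)^\nu_\sigma P^\sigma$. Put
$C^{\nu\sigma}=\hp{P^\nu,P^\sigma}$. By (\ref{ons}) the matrices
$V^\lambda C$ are symmetric, so
$\Omega^{\nu\sigma,\mu\lambda}=([V^\mu,V^\lambda]C)^{\nu\sigma}$.
Together with Theorem 1 this proves part 1.

Now let the chain be bounded, and fix a finite set of flows. A product of
$j$ of them, applied to $F$, is supported on $O(j)$ sites and has supremum
norm at most $C_F^{j+1}j!$. In the quantum case this holds because each
$L_\lambda$ multiplies the norm by at most a constant times the length
of the support. In the classical case we scale the fields so that
$|\varphi^i|\le1$ and use the sum of the moduli of the coefficients.
Each $L_\lambda$ multiplies this sum by at most a constant times the
degree, and raises the degree by a bounded amount.

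By (\ref{clus}), $\hp{G,G}\le Cr\|G\|_\infty^2$ for $G$ supported on $r$
consecutive sites. In the quantum case we also use that the Duhamel
variance does not exceed the ordinary one. Thus ${\cal A}$ gives a dense
invariant set of joint analytic vectors for the commuting skew-symmetric
operators $L_\lambda$. By Nelson's theorem [17], their closures are
skew-adjoint and generate a commutative unitary group
${\cal U}(s)=\exp(s^\lambda L_\lambda)$.

The functions $\hp{{\cal U}(s)F,G}$ are real-analytic at every $s$,
because the bounds on their derivatives do not depend on $s$. By
(\ref{drude}) and comparison of Taylor coefficients,
$$\hp{{\cal U}(s)Q^{\nu\mu},Q^{\sigma\lambda}}=
\hp{{\cal U}(s)Q^{\nu\lambda},Q^{\sigma\mu}}\qquad\mbox{for all }s .$$
Average over large cubes in $s$. By von Neumann's ergodic theorem,
${\cal U}(s)$ is replaced by the projection onto its fixed vectors. By
skew-adjointness, these form the orthogonal complement of the spaces
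$L_\lambda{\cal A}$ of the chosen flows. As the finite set of flows
grows, the projections decrease to $E_{\cal Q}$. This proves part 2.

For part 3, note that
$E_{\cal Q}Q^{\nu\mu}=EQ^{\nu\mu}+E_{\cal Q}\hat Q^{\nu\mu}$, where the
last term is orthogonal to all $P^\sigma$. So part 2 gives
$$\Omega^{\nu\sigma,\mu\lambda}=
\hp{E_{\cal Q}\hat Q^{\nu\lambda},E_{\cal Q}\hat Q^{\sigma\mu}}-
\hp{E_{\cal Q}\hat Q^{\nu\mu},E_{\cal Q}\hat Q^{\sigma\lambda}},$$
and the Cauchy--Schwarz inequality finishes the proof. $\square$

\medskip
{\bf Proof of Theorem 4.} Here ${\cal A}$ is generated by $\alpha_n$,
$\bar\alpha_n$ and $P^e_n$. The state is the Gibbs measure of a bounded
finite-range potential, with a priori measure
$\frac p\pi(1-|\alpha|^2)^{p-1}d^2\alpha$. The transfer operator gives
(G1) and (G2). It also gives (\ref{clus}) with constants independent of
$p$, since its kernel is bounded above and below. Property (G3) follows
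by integration by parts, the boundary terms vanishing for $p>0$.

We use two published facts. First, (\ref{psi}) has a unique minimizer,
which is smooth and positive [18]. Second, the density of states of
${\cal C}$ is $\rho=\partial_pw$, that is, $\av{P^a}=\int a\rho\,dx$.
This is proved in [19] for even $v$ and in [20] in general. At $v=0$ the
free energy per site is $\log(p/\pi)$, while $\psi=p\log(p/2\pi)$. So
the free energy equals $\partial_p\psi$ up to a constant.

The minimizer satisfies $\log w-2\Lambda w+v={\rm const}$. The
linearization of this equation and of the constraint is
\begin{equation}\label{lin}
u\mapsto\Big(u-2\Lambda(wu)\ {\rm mod\ constants},\ \int wu\,dx\Big).
\end{equation}
On continuous functions this is a Fredholm map of index zero. It is
injective, as one sees by pairing with $wu$ and using $-\Lambda\ge0$.
Hence $w$ depends smoothly on $\beta$. The same argument shows that
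$\log(w/p)$ is smooth up to $p=0$. The map (\ref{lin}) sends $u_a$ to
$(-a,0)$ for a polynomial $a$, and $u_e$ to $(0,1)$. So the $u_a$ are
dense among continuous functions.

The constraint in (\ref{psi}) and the dependence on $v$ are linear.
Therefore a third derivative of $\psi$ equals the third variation of the
functional, evaluated on the first derivatives of $w$. Only the term
$w\log w$ contributes, and
$$\partial_a\partial_b\partial_c\psi=-\int w\,u_au_bu_c\,dx .$$
Since $\rho=wu_e$, we obtain
\begin{equation}\label{cov}
\hp{P^a,P^b}=-\partial_a\partial_b\partial_e\psi=\int\rho\,u_au_b\,dx .
\end{equation}
Thus $\rho\ge0$, and $P^a\mapsto u_a$ extends to an isometry of the
closed span of the integrals onto $L^2(\rho\,dx)$.

We next show that
\begin{equation}\label{cc}
\hp{Q^{ah},P^b}=\int w\,u_{h_x}u_au_b\,dx .
\end{equation}
The flow $L_e$ rotates all $\alpha_n$ by a common phase and fixes the
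densities. So $Q^{ae}$ is constant, and (\ref{cc}) holds for $h=e$. The
derivation $K_e$ generates $\alpha_n\mapsto e^{-ins}\alpha_n$, which
rotates the spectrum of ${\cal C}$ and multiplies
${\rm Tr}\,{\cal C}^j$ by $e^{ijs}$. Hence $K_eP^h=P^{h_x}$, and
(\ref{QQ}) gives $Q^{eh}=P^{h_x}$ in ${\cal H}$. By (\ref{cov}) and
(\ref{ons}), formula (\ref{cc}) holds if $a=e$ or $b=e$.

Let now $a,b,h$ be polynomials. By (G2) and (\ref{ons}),
$$\partial_e\hp{Q^{ah},P^b}=\partial_b\hp{Q^{ah},P^e}
=\partial_b\hp{P^{h_x},P^a}
=-\partial_e\partial_a\partial_b\partial_{h_x}\psi .$$
So the two sides of (\ref{cc}) differ by a quantity independent of $p$.
Let $p\to0$. The right side is $O(p)$. On the left, the bracket vanishes
on the set where all $|\alpha_n|=1$, so by (\ref{cur}) the polynomial
$Q^{ah}$ is constant there. The measure concentrates on this set, so the
variance of $Q^{ah}$ tends to zero. By the uniform bound (\ref{clus}),
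the left side tends to zero as well. This proves (\ref{cc}).

Let $q\in L^2(\rho\,dx)$ be the image of $EQ^{ah}$. By (\ref{cc}) and
the density of the $u_b$, we have $\rho q=wu_{h_x}u_a$ almost
everywhere. The $u_{h_x}$ are dense among continuous functions with
$\int wu\,dx=0$, so this identity forces $\rho>0$ almost everywhere. In
particular the integrals are independent in ${\cal H}$. We conclude that
$$\hp{EQ^{ah},EQ^{b\tilde h}}=
\int\frac{w^2}{\rho}\,u_{h_x}u_{\tilde h_x}u_au_b\,dx .$$
This is symmetric in $h,\tilde h$, so $\Omega=0$. The Jacobi identity
follows from (\ref{JG}).

By (G2) and (\ref{cc}),
$$\gamma^{ah}=\partial_a\partial_{h_x}\psi+{\rm const}
=\int wu_ah_x\,dx+{\rm const}.$$
Rotation covariance of (\ref{psi}) gives $wu_{v_x}=w_x$, and therefore
$A^{ab}=\hp{P^a,Q^{b\beta}}=\int w_xu_au_b\,dx$. On the other hand,
$h_x=(2\Lambda(wu_h)-u_h)_x$, and $\Lambda\partial_x$ is skew-symmetric.
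So $\int w(u_ab_x+u_ba_x)\,dx=\int w_xu_au_b\,dx$. The constants can
thus be taken to be zero, and (\ref{br2}) becomes (\ref{AL}).

Finally take $v=0$. Then $w=p/2\pi$, $\rho=1/2\pi$, $u_e=1/p$, and
$u_a=-a/(1+p)$ for $a=\cos x,\sin x$. Let $\Pi$ be the projection onto
the span of $1,\cos x,\sin x$. By (\ref{cc}), the matrices $V^{\cos}$
and $V^{\sin}$ of the three-parameter family represent non-zero
multiples of the operators $\Pi\sin x$ and $\Pi\cos x$ on this span.
They do not commute, since
$$\Pi(\sin x\;\Pi(\cos^2x))=\tfrac12\sin x,\qquad
\Pi(\cos x\;\Pi(\sin x\cos x))=0 .$$
By Theorem 3(1), the bracket of this family is not Poisson. $\square$

\bigskip
\centerline{References.}
\medskip

$[1]$ A.Ya. Maltsev // The averaging of Hamiltonian structures in
discrete variant of Whitham method. solv-int/9712010, 1997.

$[2]$ B.A. Dubrovin, S.P. Novikov // Uspekhi Mat. Nauk, 1989. Vol. 44,
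N. 6, P. 29--98.

$[3]$ D. Ruelle // Commun. Math. Phys., 1968. Vol. 9, P. 267--278.

$[4]$ H. Araki // Commun. Math. Phys., 1969. Vol. 14, P. 120--157.

$[5]$ A. Bluhm, \'A. Capel, A. P\'erez-Hern\'andez // Quantum, 2022.
Vol. 6, 650, Section 6.

$[6]$ I. Nenciu // Int. Math. Res. Not., 2005. N. 11, P. 647--686.

$[7]$ A.Ya. Maltsev // SIGMA, 2012. Vol. 8, 103; arXiv:1203.5732.

$[8]$ A.Ya. Maltsev // arXiv:1211.5756, 2012; arXiv:1403.3935, 2014.

$[9]$ N.N. Nekhoroshev // Funct. Anal. Appl., 1994. Vol. 28, N. 2,
P. 128--129.

$[10]$ I.E. Dzyaloshinskii, G.E. Volovik // Ann. Phys., 1980. Vol. 125,
P. 67--97.

$[11]$ R. Haussmann // The way from microscopic many-particle theory to
macroscopic hydrodynamics. arXiv:1510.03473, 2015.

$[12]$ H. Spohn // Large Scale Dynamics of Interacting Particles.
Springer, Berlin, 1991.

$[13]$ B. Doyon, J. Durnin // Free energy fluxes and the
Kubo--Martin--Schwinger relation. arXiv:2007.09113, 2020.

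$[14]$ B. Doyon // arXiv:1912.01551, 2019; arXiv:2506.05279, 2025.

$[15]$ T. Bonnemain, V. Caudrelier, B. Doyon // Hamiltonian formulation
and aspects of integrability of generalised hydrodynamics.
arXiv:2406.04924, 2024.

$[16]$ H. Spohn // Hydrodynamic equations for the Ablowitz--Ladik
discretization of the nonlinear Schr\"odinger equation.
arXiv:2107.04866, 2021. See also arXiv:2405.02707.

$[17]$ E. Nelson // Ann. of Math., 1959. Vol. 70, P. 572--615.

$[18]$ A. Hardy, G. Lambert // CLT for circular beta-ensembles at high
temperature. J. Funct. Anal., 2021. Vol. 280.

$[19]$ T. Grava, G. Mazzuca // Generalized Gibbs ensemble of the
Ablowitz--Ladik lattice, Circular $\beta$-ensemble and double confluent
Heun equation. arXiv:2107.02303, 2021.

$[20]$ G. Mazzuca, R. Memin // Large deviations for Ablowitz--Ladik
lattice, and the Schur flow. arXiv:2201.03429, 2022.

\end{document}
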